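\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\omv}{\textnormal{\textsf{OMv}}\xspace}
\newcommand{\oumv}{\textnormal{\textsf{OuMv}}\xspace}
\newcommand{\tp}{t_{\textnormal{pre}}}
\newcommand{\tu}{t_{\textnormal{u}}}
\newcommand{\tq}{t_{\textnormal{q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\title{A Simple Proof of the Lower Bound for\\ Counting Subgraphs in Smoothed Dynamic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

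\begin{document}
\maketitle

\begin{abstract}
Meir and Paz (ITCS 2026) settled the smoothed complexity of counting $s$-$t$ $3$-paths in a dynamic graph. If each update is adversarial with probability $p$ and uniformly random otherwise, then $O(pn+1)$ time per update suffices, and under the \omv conjecture $O(pn^{1-\eps})$ time does not, even against an oblivious adversary. Their lower bound goes through a chain of intermediate problems and relies on an approximate simulation of the input by Poissonization.

We prove the lower bound by one direct reduction from \oumv. Eight copies of the algorithm are run with the same noise, and the noise cancels when their answers are added modulo~$2$. The inputs of the copies are obtained from one another by adding a mask to uniformly random bits, so each copy sees exactly a $p$-smoothed input. The same proof covers $s$-$t$ paths and cycles through $s$ of every fixed length at least $3$, in all three models of smoothing.
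\end{abstract}

\section{Introduction}

A \emph{dynamic graph algorithm} preprocesses an $n$-node graph in time $\tp$, and then handles edge updates in time $\tu$ and queries in time $\tq$. A basic example is maintaining the number of paths of length $3$ between two fixed nodes $s$ and $t$. On worst-case inputs, the \omv conjecture rules out $\tu=O(n^{1-\eps})$ together with $\tq=O(n^{2-\eps})$~\cite{HKNS15}. On uniformly random inputs, constant time is enough~\cite{HLS22}.

Meir and Paz~\cite{MP26} connected these two extremes using smoothed analysis~\cite{ST04}. In their \emph{$p$-smoothed} model, an update proposed by the adversary is executed with probability $p$, and is otherwise replaced by the flip of a random node pair. Their main theorem says that the update time is then essentially $pn$. The upper bound is a short argument about counters. The lower bound is much longer, since the noise alters the very edges that encode the hard instance, and the reduction must overcome this while producing a correctly distributed input. This suggests the following question.

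\begin{tcolorbox}[colback=blue!10, colframe=blue!30, halign=center]
Can the worst-case reduction be carried out directly on top of the noise?
\end{tcolorbox}

We show that it can, by encoding the hard instance in the \emph{differences} between a few smoothed graphs.

\subsection{Main results}

\begin{theorem}[informal]\label{thm:informal}
Assume the \omv conjecture, and let $0<p\le 1$ and $\eps>0$. In each of the $p$-smoothed models, no algorithm for counting \textbf{$s$-$t$ $3$-paths}, \textbf{$s$-$t$ $4$-paths}, \textbf{triangles through $s$} or \textbf{$4$-cycles through $s$} has polynomial preprocessing time, $\tu=O(pn^{1-\eps})$ and $\tq=O(n^{2-\eps})$.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. It contains the main theorem of~\cite[Section~6.3]{MP26} and its extensions in~\cite[Section~6.4 and Theorem~1.4]{MP26}; see Corollary~\ref{cor:mp} and the remark after it. The only outside results we use are the worst-case hardness of \oumv~\cite{HKNS15}, which is also the starting point of~\cite{MP26}, and standard tail bounds. Table~\ref{tab:compare} compares the two proofs.

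\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & Meir and Paz~\cite{MP26} & This paper\\
\midrule
Intermediate problems & parity \oumv, its average case, & none\\
 & counting in $P_3$-partite graphs & \\
Copies per repetition & $8\cdot3\cdot16$ & $8$\\
Simulation of the input & approximate, by Poissonization & exact, by masking\\
Smoothing parameter & changes along the reduction & stays $p$\\
Error allowed & $1/1600$ over the execution & $1/64$ per query\\
\bottomrule
\end{tabular}
\caption{The two reductions from \oumv to counting $s$-$t$ $3$-paths.}
\label{tab:compare}
\end{table}

\subsection{A technical overview}

In the \oumv problem, a matrix $M$ is given in advance, and we must decide whether $u^TMv>0$ for pairs $(u,v)$ that arrive online. As in~\cite{HKNS15}, take two node sets $A,B$, and view $u$ as a set $X$ of $sA$ edges, $M$ as a set $D$ of $AB$ edges, and $v$ as a set $Y$ of $Bt$ edges.

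\paragraph{Step 1: cancelling the graph.}
The number of $s$-$t$ $3$-paths in a graph $G$ is $f(G)=\sum_{a,b}G(sa)G(ab)G(bt)$, summed over distinct $a,b\notin\{s,t\}$. This is linear in the edges at $s$, in the inner edges, and in the edges at $t$. Hence, with $+$ denoting symmetric difference,
\[
\sum_{c\in\{0,1\}^3} f(G+c_1X+c_2D+c_3Y)\equiv u^TMv \pmod 2 .
\]
The right-hand side does not depend on $G$. The noise may therefore change $G$ in any way, provided that the eight graphs keep the right differences.

\paragraph{Step 2: controlling the differences.}
The difference $D$ is added to the initial graph, which is uniformly random and remains so. The differences $X$ and $Y$ must be updated online. For each edge $e$ of type $sA$ or $Bt$, the adversary spends $O(\log n/p)$ steps proposing either $e$ or an irrelevant dummy edge, by fair coin tosses. With high probability one of these proposals is executed. To change the difference at $e$, we invert the coin of the first such step in the appropriate copies. Given the noise, this adds a fixed vector to uniformly random coins, so the input of each copy keeps its distribution.

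\paragraph{Step 3: from parity to positivity.}
After a random half of the entries of $M$ are erased, a positive product is odd with probability $1/2$, and a zero product stays zero. Repeating $O(\log n)$ times distinguishes the two cases.

\subsection{Related work}

The model and the theorem are due to Meir and Paz~\cite{MP26}. We also take from them the idea of an adversary that starts from a random graph and spends $O(n\log n/p)$ steps per round on the edges encoding $u$ and $v$. Their proof builds on that of Henzinger, Lincoln and Saha~\cite{HLS22} for uniformly random updates. Step~3 appears in~\cite{HLS22}, as do the use of correlated copies and an eight-term random self-reduction of \oumv in the style of Blum, Luby and Rubinfeld~\cite{BLR93}. Both works remove unwanted edges by an inclusion-exclusion technique from~\cite{BBB19,DLW20}.

Step~1 is the standard fact that the $k$-th derivative of a degree-$k$ polynomial does not depend on the base point. This fact underlies the Reed--Muller test of Alon, Kaufman, Krivelevich, Litsyn and Ron~\cite{AKKLR05}. In the static setting, Goldreich~\cite{Gol20} used self-correction of polynomials over $\F_2$ to simplify a reduction of~\cite{BBB19} for counting cliques modulo~$2$. Our contribution is the coupling of Step~2, which allows such a derivative to be taken along a smoothed update sequence. A single derivative then replaces the self-reduction, the three correlated copies and the sixteen-graph construction of~\cite{MP26}.

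The recent refutation of the 3SUM and APSP hypotheses~\cite{AW26} does not affect the \omv conjecture.

\section{Preliminaries}

We identify a graph on an $n$-node set $V$ with its edge set, and with its indicator vector over $\F_2$. Thus $G(e)\in\{0,1\}$, and $G+G'$ is the symmetric difference. The parameter $p\in(0,1]$ may depend on~$n$.

\begin{definition}[$p$-smoothed dynamic graph~\cite{MP26}]
An \emph{oblivious} adversary fixes in advance an initial graph, a sequence of proposed updates, and the times of the queries. Then, with all random choices independent:
\begin{itemize}
\item Each node pair keeps its status in the initial graph with probability $p$, and otherwise receives a uniformly random status. The result is $G_0$.
\item Each step is \emph{accepted} with probability $p$, in which case its proposal is executed. Otherwise, a uniformly random pair from $\binom V2$ is flipped.
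\end{itemize}
A \emph{flip} adversary proposes pairs to flip. An \emph{add/remove} adversary proposes to add or to remove a pair, which has no effect if the pair already has the requested status. An \emph{adaptive} adversary is a flip adversary that may choose each proposal after seeing the past.
\end{definition}

The \emph{noise} is the list that says, for each step, whether it is accepted and which pair is flipped if it is not. We work in the word-RAM model, and assume that a $p$-biased coin and a uniform node pair can be sampled in constant time.

\paragraph{Time and error.}
All time bounds may be amortized and in expectation. That is, against every adversary, the expected preprocessing time is at most $\tp$, and the expected time for $T$ updates and $Q$ queries is at most $T\tu+Q\tq$. An update has to be read, so $\tu\ge1$. An algorithm has \emph{error $\delta$} if each single answer is wrong with probability at most $\delta$. Probabilities are over the smoothing and the algorithm's coins. By averaging, these guarantees also hold against randomized adversaries.

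\paragraph{The hardness assumption.}
In the \omv problem, an algorithm receives a Boolean $m\times m$ matrix $M$ and then $m$ Boolean vectors, and must output the Boolean product of $M$ with each vector before receiving the next. The \emph{\omv conjecture} states that for no $\eps>0$ can this be done in total time $O(m^{3-\eps})$ with error probability at most $1/3$. In the \oumv problem, round $i\in[m]$ instead presents two vectors $u_i,v_i\in\{0,1\}^m$, and asks whether $u_i^TMv_i>0$.

\begin{theorem}[Henzinger, Krinninger, Nanongkai and Saranurak~{\cite[Section~2]{HKNS15}}]\label{thm:oumv}
Assume the \omv conjecture, and let $\eps>0$. No algorithm solves \oumv with error probability at most $1/3$, using polynomial time to preprocess $M$ and $O(m^{3-\eps})$ total time for the $m$ rounds.
\end{theorem}

\section{Lower bounds for counting small subgraphs}

Fix a constant $k\ge3$. Let $\calF$ consist of the edge sets of either all simple $s$-$t$ paths of length $k$, or all simple $k$-cycles through $s$, in the complete graph on $V$. The quantity to be maintained is
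\[
f(G)=|\{F\in\calF : F\subseteq G\}| .
\]
We first treat the oblivious flip adversary. The other two adversaries are handled in Section~\ref{sec:together}.

\subsection{Cancelling the graph}

\begin{lemma}\label{lem:cancel}
For all graphs $G,D_1,\dots,D_k$ on $V$,
\[
\sum_{c\in\{0,1\}^k} f\Big(G+\sum_{j=1}^k c_jD_j\Big)\equiv
\big|\{(e_1,\dots,e_k)\in D_1\times\dots\times D_k : \{e_1,\dots,e_k\}\in\calF\}\big| \pmod 2 .
\]
\end{lemma}

\begin{proof}
Over $\F_2$, a set $F\in\calF$ contributes $\prod_{e\in F}\big(G(e)+\sum_j c_jD_j(e)\big)$ to the term indexed by $c$. Expand this product as a polynomial in $c_1,\dots,c_k$. A monomial that misses some variable sums to $0$ over $\{0,1\}^k$. Since there are $k$ factors, the only monomial that misses no variable is $c_1\cdots c_k$, and it sums to $1$. Its coefficient counts the orderings $(e_1,\dots,e_k)$ of $F$ with $e_j\in D_j$ for all $j$. Now sum over~$F$.
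\end{proof}

\subsection{Controlling the differences}\label{sec:shift}

\paragraph{The adversarial strategy.}
Fix a set $R$ of $2m$ node pairs and a \emph{dummy} pair $d\notin R$, and let $L=\lceil 3\ln m/p\rceil$. The adversary proposes a uniformly random initial graph, so $G_0$ is uniform as well. It then runs $m$ \emph{phases}. A phase consists of one \emph{block} of $L$ steps for each $e\in R$, in a fixed order, followed by a query. In each step of the block of $e$, the adversary tosses a fair coin to choose between proposing $e$ and proposing $d$.

The resulting input is determined by three independent objects: $G_0$, the coins, and the noise. Let $G_i$ be its graph at the $i$-th query. Call the noise \emph{good} if every block has an accepted step. There are $2m^2$ blocks, so
\begin{equation}\label{eq:good}
\Pr[\text{the noise is not good}]\le 2m^2(1-p)^L\le 2/m .
\end{equation}

\paragraph{Shifting an input.}
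Let $Z$ be a graph disjoint from $R$, let $S_1,\dots,S_m\subseteq R$, and put $S_0=\emptyset$. The \emph{shift} of the input by $(Z;S_1,\dots,S_m)$ has the same noise, and has initial graph $G_0+Z$. Its coins are the same too, with one exception: for every $i$ and every $e\in S_{i-1}+S_i$, we invert the coin of the first accepted step, if there is one, in the block of $e$ in phase $i$. Phase $i$ of the shift can be generated as soon as $S_i$ is known.

For $S\subseteq R$, write $S^*=\sum_{e\in S}\{e,d\}$. The map $S\mapsto S^*$ is linear, and $S^*$ is either $S$ or $S\cup\{d\}$.

\begin{lemma}\label{lem:shift}
For any fixed $Z,S_1,\dots,S_m$:
\begin{enumerate}
\item The shifted input has the same distribution as the original input.
\item If the noise is good, the graph of the shifted input at the $i$-th query is $G_i+Z+S_i^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the noise. Then $G_0$ and the coins form a uniformly random bit vector, and the shift adds a fixed vector to it. This proves the first item.

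The two inputs start at difference $Z$. They flip the same pair in every step, except at an inverted coin, where one flips $e$ and the other flips $d$. If the noise is good, phase $i$ therefore adds $(S_{i-1}+S_i)^*=S_{i-1}^*+S_i^*$ to the difference. These terms telescope, which proves the second item.
\end{proof}

\subsection{Solving OuMv by counting subgraphs}

Suppose that an algorithm $\mathcal A$ maintains $f(G)\bmod 2$ with error $2^{-k-3}$. Fix an \oumv instance of dimension $m\ge48$.

\subsubsection{The setting}

Let $n=2m+k+1$. Choose nodes $A=\{a_1,\dots,a_m\}$, $B=\{b_1,\dots,b_m\}$ and $w_3,\dots,w_k$, where $w_k=t$ for paths and $w_k=s$ for cycles. Apart from this, all these nodes are distinct from each other and from $s$. Let $d$ be a pair of two unused nodes, and let
\[
R=\{sa_x : x\in[m]\}\cup\{b_yw_3 : y\in[m]\} .
\]
The vectors of round $i$ are encoded by $X_i=\{sa_x : u_i(x)=1\}$ and $Y_i=\{b_yw_3 : v_i(y)=1\}$. Given a Boolean $m\times m$ matrix $N$, the \emph{directions} of round $i$ are
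\[
D_1=X_i^*,\qquad D_2=\{a_xb_y : N(x,y)=1\},\qquad D_3=Y_i^*,\qquad D_j=\{w_{j-1}w_j\}\quad(4\le j\le k).
\]
Only $D_1$ and $D_3$ depend on the round. For $s$-$t$ $3$-paths, $w_3=t$ and there are just three directions.

\subsubsection{The reduction}

One \emph{trial} of the reduction produces a bit $r_i$ in each round, as follows.

\begin{tcolorbox}[colback=white, colframe=black, boxrule=0.5pt, sharp corners]
\begin{enumerate}
\item Obtain $N$ from $M$ by setting each entry to $0$ independently with probability $1/2$.
\item Sample one input from the adversary of Section~\ref{sec:shift}, a phase per round.
\item For each $c\in\{0,1\}^k$, run a copy of $\mathcal A$ on the shift of this input given by
\[
Z=c_2D_2+\sum_{j=4}^k c_jD_j,\qquad S_i=c_1X_i+c_3Y_i .
\]
\item In round $i$, let $r_i$ be the sum modulo $2$ of the $2^k$ answers to the $i$-th query.
\end{enumerate}
\end{tcolorbox}

The initial graphs depend only on $M$ and on our random choices, so they are preprocessed before the first round.

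\subsubsection{Analysis}

\begin{claim}\label{clm:correct}
If the noise is good and all copies answer the $i$-th query correctly, then $r_i\equiv u_i^TNv_i\pmod 2$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:shift}, copy $c$ holds the graph $G_i+\sum_j c_jD_j$ at the $i$-th query. By Lemma~\ref{lem:cancel}, $r_i$ is the parity of the number of tuples $(e_1,\dots,e_k)\in D_1\times\dots\times D_k$ that form a member of $\calF$.

Such a tuple cannot use $d$, because members of $\calF$ are connected and $d$ touches no other edge of the directions. So $e_1=sa_x$, $e_2=a_{x'}b_{y'}$ and $e_3=b_yw_3$ for some $x,x',y',y$, and the other edges are fixed. A node of $A\cup B$ cannot have degree $1$ in a member of $\calF$, so $x=x'$ and $y=y'$. Conversely, each $(x,y)$ with $u_i(x)=N(x,y)=v_i(y)=1$ gives the path or cycle $s,a_x,b_y,w_3,\dots,w_k$. The number of tuples is thus $u_i^TNv_i$.
\end{proof}

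\begin{claim}\label{clm:gap}
If $u_i^TMv_i=0$ then $\Pr[r_i=1]\le1/6$. Otherwise, $\Pr[r_i=1]\ge1/3$.
\end{claim}

\begin{proof}
For every fixed $N$, Lemma~\ref{lem:shift} shows that each copy receives a $p$-smoothed input. By~\eqref{eq:good} and a union bound over the copies, the premise of Claim~\ref{clm:correct} fails with probability at most $2/m+2^k\cdot2^{-k-3}\le1/6$. If $u_i^TMv_i=0$, then $u_i^TNv_i=0$. Otherwise, $u_i^TNv_i$ is the sum of a nonempty collection of independent fair bits, and is odd with probability $1/2$.
\end{proof}

\subsection{Putting it all together}\label{sec:together}

\begin{theorem}\label{thm:main}
Assume the \omv conjecture. Fix $k\ge3$ and $\eps>0$, and let $0<p\le1$. Against each of the three adversaries, no algorithm counts \textbf{$s$-$t$ $k$-paths} or \textbf{$k$-cycles through $s$} in $p$-smoothed dynamic graphs, even modulo $2$, with error $2^{-k-3}$, polynomial preprocessing time, and
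\[
\frac{n^2}{p}\cdot\tu(n)+n\cdot\tq(n)=O(n^{3-\eps}) .
\]
\end{theorem}

\begin{proof}
Suppose that such an algorithm exists for the oblivious flip adversary. Run $K=\lceil144\ln m\rceil$ independent trials in parallel. In round $i$, declare that $u_i^TMv_i>0$ if at least $K/4$ trials have $r_i=1$. Both bounds of Claim~\ref{clm:gap} are at distance $1/12$ from $1/4$, so by Hoeffding's inequality a round is answered wrongly with probability at most $e^{-K/72}\le m^{-2}$. All rounds are therefore correct with probability at least $1-1/m$.

There are $O(\log n)$ copies in total. Each receives a $p$-smoothed input with $2m^2L=O(n^2\log n/p)$ updates and $m$ queries. Generating this input takes $O(n^2)$ time initially and $O(1)$ time per step. Hence the expected preprocessing time is polynomial, and the expected time for all rounds is
\[
O(\log n)\cdot\Big(\frac{n^2\log n}{p}\cdot\tu+n\cdot\tq\Big)=O(m^{3-\eps/2}).
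\]
Abort if either time exceeds ten times this bound on its expectation. By Markov's inequality, the total error probability is at most $1/m+1/5<1/3$. This contradicts Theorem~\ref{thm:oumv}.

\emph{Adaptive adversary.} An adaptive adversary can follow the oblivious strategy, so the same proof applies.

\emph{Add/remove adversary.} Keep the same phases and blocks, but toss one coin per block, which decides whether all its steps propose to add $e$ or all propose to remove $e$. The shifted input starts from $G_0+Z$, and inverts the coin of the block of $e$ in phase $i$ exactly when $e\in S_i$. This again adds a fixed vector to uniform bits, so the distribution is unchanged. A step that is not accepted flips the same pair in both graphs and preserves their difference. An accepted step in the block of $e$ in phase $i$ sets the difference at $e$ to $S_i(e)$, and changes nothing else. With good noise, the difference at the $i$-th query is thus $Z+S_i$. So Lemma~\ref{lem:shift} holds with $S^*=S$, and the rest of the proof is unchanged.
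\end{proof}

For $k\in\{3,4\}$ we have $1/1600<2^{-k-3}$, and we recover the statements of Meir and Paz.

\begin{corollary}\label{cor:mp}
Assume the \omv conjecture. Consider an algorithm for any of the four problems of Theorem~\ref{thm:informal}, in any of the three $p$-smoothed models, with error probability at most $1/1600$. Then for no $\eps>0$ is
\[
\tp(n)+\frac{n^2\log n}{p}\cdot\tu(n)+n\cdot\tq(n)+\frac{n^2\log n\log(n/p)}{p}=O(n^{3-\eps}) .
\]
Moreover, it cannot have $\tp=O(n^{3-\eps})$, $\tu=O(pn^{1-\eps})$ and $\tq=O(n^{2-\eps})$ at the same time.
\end{corollary}

\begin{proof}
In either case, the running times would satisfy the bounds excluded by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Meir and Paz write the first conclusion as a lower bound of $\Omega(n^{3-\eps})$, in the usual sense that no $O(n^{3-\eps})$ bound holds. In the arXiv version of~\cite{MP26}, the coefficient of $\tu$ is printed as $n\log n/p$ (and as $n/p$ in the informal statement). This is a misprint: with that coefficient, their own algorithm would make the left-hand side $\tilde O(n^2)$ at $p=1$. Their running-time analysis in~\cite[Section~6.1.3]{MP26} gives $n^2\log n/p$, the coefficient used above, and this is the one that corresponds to their bound of $pn^{1-\eps}$ per update.
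\end{remark}

\end{document}
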